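\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\V{\operatorname{Var}}
\def\Cov{\operatorname{Cov}}
\def\Re{\operatorname{Re}}
\def\d{\mathrm{d}}
\def\one{\mathbf{1}}
\def\eqd{\stackrel{d}{=}}
\def\I{\mathcal{I}}
\def\D{\mathcal{D}}
\DeclareMathAlphabet{\mathsfsl}{OT1}{cmss}{m}{sl}
\def\f{\mathsfsl f}
\def\g{\mathsfsl g}
\def\h{\mathsfsl h}
\def\p{\mathsfsl p}
\def\q{\mathsfsl q}
\def\x{\mathsfsl x}
\def\y{\mathsfsl y}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{The Geometry of Fading Beyond the Poisson Model:
Exact Invariance and Identifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the nodes of a wireless network form a Poisson point process, so do
their path losses with fading, and the fading matters only through one
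moment. We determine the stationary networks in $\R^d$ for which this holds
exactly. The path losses with fading are Poisson if and only if the distances
to the receiver are, and a non-constant fading is distribution-preserving only
if these distances are mixed Poisson. No mixing or higher-moment assumption is
needed. For $d\geqslant2$ the resulting class is strictly larger than the
Poisson model: the joint path losses at $d$ receivers in general position
identify a Poisson network, while those at $d-1$ receivers never do.
For ergodic networks with bounded correlation functions, the law of the path
losses reveals either one moment of the fading or its entire distribution.
\end{abstract}

\section{Introduction and System Model}

\subsection{Motivation}
Haenggi \cite{H} merged distances and fading into one point process, the path
loss process with fading. For Poisson nodes he showed that this process is
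Poisson \cite[Prop.~1]{H}, and that unit-mean fading does not change its law
if the path loss exponent $\alpha$ equals the dimension $d$
\cite[Prop.~3]{H}. A receiver then cannot tell how much fading there is.
For general $\alpha$ the law depends only on the $(d/\alpha)$-th moment of the
fading. This is now called propagation invariance; see \cite[Lemma~1]{BKK13}.

Later work removed the Poisson hypothesis in the limit of strong fading. This
was done for log-normal shadowing in \cite{BKK13,BKK15}, for general fading in
\cite{KRX}, for correlated shadowing in \cite{RS}, and with angles of arrival
in \cite{MX}. These are approximation and limit theorems. We keep the fading
fixed and find the weakest hypothesis under which the exact statements hold.

{\em Poisson property and invariance (Section II).} The path losses with
fading are Poisson if and only if the path losses without fading are. This
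holds for any number of receivers, with any correlation among the links of a
node. If one non-constant layer of fading leaves the law unchanged, then all
fading distributions with the same $(d/\alpha)$-th moment are equivalent.

{\em Number of receivers (Section III).} Poisson path losses at a set of
receivers force the nodes to be Poisson if and only if the affine hull of the
receivers has dimension at least $d-1$. So the Poisson hypothesis of
\cite[Prop.~1]{H} is necessary on the line, and it is unnecessarily strong in
every higher dimension. To our knowledge, the network constructed here is the
first stationary non-Poisson one whose path losses are exactly those of the
Poisson model.

{\em Identifiability (Section IV).} In an ergodic network with bounded
correlation functions, invariance either holds for all fading distributions or
fails for every pair of them. This is the only result with an additional
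hypothesis, and we show that it is false if the hypothesis is simply dropped.

Section V applies the results to connectivity and broadcasting.

\subsection{Notation and symbols}
We keep the symbols of \cite{H} where possible. A prime on a random variable
marks an independent copy, and $a\lesssim b$ means $a\leqslant Cb$ with $C$
independent of the scale parameters.
\[
\begin{array}{|c|l|}
\hline
\text{Symbol} & \text{Definition/explanation}\\\hline
B_r,\ c_d & \text{ball of radius $r$ about the origin $o$; volume of }B_1\\
\alpha,\ \delta & \text{path loss exponent; }\delta\triangleq d/\alpha\\
Y=\{\y_i\},\ L & \text{node process and its sample intensity}\\
\f,\g,\h & \text{fading gains}\\
\Phi,\ \Xi_\f & \text{path loss process without and with fading}\\
\Phi_Z,\ \Xi_Z & \text{their joint versions at a set $Z$ of receivers}\\
\Lambda & \text{mean measure of $\Phi$, }\Lambda(t)=\Lambda([0,t])=c_dt^\delta\\
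S(u) & \sum_i u(\y_i)\\
M_n(u_1,\ldots,u_n) & \E\sum^{\neq}u_1(\y_{i_1})\cdots u_n(\y_{i_n})
   \text{ (sum over distinct indices)}\\
\gamma_t(y) & (\pi t)^{-d/2}\exp(-\|y\|^2/t)\text{ (Gaussian density)}\\
\hline
\end{array}
\]

\subsection{Stationary point process model}
{\em Node distribution.} $Y$ is any stationary point process in $\R^d$ of
intensity $1$; multiple points are allowed. By the ergodic theorem,
$Y(B_r)/(c_dr^d)$ converges in mean to a translation-invariant random variable
$L$, which equals $1$ if $Y$ is ergodic. PPP stands for the stationary Poisson
process of intensity $1$.

{\em Fading model.} Gains are positive, iid over the nodes, and independent of
$Y$. We put
\[
\Phi=\{\x_i\triangleq\|\y_i\|^\alpha\},\qquad
\Xi_\f=\{\xi_i\triangleq\x_i/\f_i\}.
\]
By Campbell's theorem $\E\,\Xi_\f([0,t])=\Lambda(t)\,\E\f^\delta$. We assume
throughout that gains have a finite $\delta$-th moment, which only says that
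this mean is finite.

{\em Several receivers.} For $Z=\{z_1,\ldots,z_k\}\subset\R^d$, node $i$ carries
a vector of gains $(\f_{i1},\ldots,\f_{ik})$. The vectors are iid, and the joint
law of their components is arbitrary. We define the point processes
\[
\Phi_Z=\big\{(\|\y_i-z_j\|^\alpha)_{j\leqslant k}\big\},\qquad
\Xi_Z=\big\{(\|\y_i-z_j\|^\alpha/\f_{ij})_{j\leqslant k}\big\}.
\]
Thus the receivers know which measurements belong to the same node.

{\em Radially Poisson networks.} We call $Y$ {\em radially Poisson} if $\Phi$
is Poisson, and {\em radially mixed Poisson} if, given $L$, $\Phi$ is Poisson
with mean measure $L\Lambda$. Neither notion depends on $\alpha$. The two
coincide for ergodic $Y$.

{\em Gaussian test functions.} Let
$w_t(\xi)\triangleq(\pi t)^{-d/2}\exp(-\xi^{2/\alpha}/t)$. Let $\p$ have the
law of $\f^{2/\alpha}$ under the probability measure with density
$\f^\delta/\E\f^\delta$. Then
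\begin{equation}
\E\,w_t(\|y\|^\alpha/\f)=\E\f^\delta\cdot\E\,\gamma_{t\p}(y).
\label{mix}
\end{equation}

\subsection{Standard tools}
Besides the marking and mapping theorems and the Mecke formulas \cite{LP}, we
use the following results.
\begin{enumerate}
\item {\em Bartlett spectrum} \cite[Sec.~8.2]{DVJ}. If $Y(B_1)$ has finite
variance, there is a nonnegative measure $\nu$ such that
\begin{equation}
\Cov(S(\gamma_t),S(\gamma_{t'}))=\int e^{-(t+t')\|\omega\|^2/4}\,\nu(\d\omega).
\label{bartlett}
\end{equation}
If $Y$ is ergodic, then $\nu(\{0\})=0$.
\item {\em Raikov's theorem} \cite[Sec.~8.2]{Luk}. If a sum of two independent
$\{0,1,\ldots\}$-valued variables is Poisson, then each of them is Poisson,
possibly with mean $0$.
\item {\em R\'enyi's theorem} \cite{Ren}. If $Y(B)$ is Poisson with mean $|B|$
for every finite union $B$ of bounded boxes, then $Y$ is the PPP.
\item {\em Wiener's lemma} \cite[Thm.~9.3]{Rud}. If $h$ is a bounded function
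on $\R$, $\mu$ is a finite signed measure, and $\mu*h=0$, then the Fourier
transform of $\mu$ vanishes on the support of the distributional Fourier
transform of $h$.
\end{enumerate}

\section{Properties of the Point Processes}

\subsection{The Poisson property}
We first transfer a variance bound from the path losses to the nodes.

\begin{lemma}
\label{lem:var}
If $\Xi_\f$ is Poisson, then $S(\gamma_t)$ and $S(\E\gamma_{t\p})$ have finite
moments of all orders, and $\V S(\gamma_t)\lesssim t^{-d/2}$ for all $t>0$.
\end{lemma}
\begin{IEEEproof}
The Poisson sum $U_t\triangleq\sum_iw_t(\xi_i)$ has all moments and variance
$(2\pi t)^{-d/2}\E\f^\delta$. By \eqref{mix},
$\E(U_t\mid Y)=\E\f^\delta\cdot S(\E\gamma_{t\p})$, so $S(\E\gamma_{t\p})$ has
all moments and variance $\lesssim t^{-d/2}$.

Choose $a>0$ with $\beta\triangleq\P[a\leqslant\p\leqslant2a]>0$. Since
$\E\gamma_{t\p}\geqslant\beta2^{-d/2}\gamma_{at}$, every $S(\gamma_t)$ has all
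moments. The covariance \eqref{bartlett} is nonnegative and decreasing in
$t+t'$. By Tonelli's theorem,
\[
\V S(\E\gamma_{t\p})=\E\int e^{-t(\p+\p')\|\omega\|^2/4}\,\nu(\d\omega)
\geqslant\beta^2\,\V S(\gamma_{2at}).
\]
The variance bound follows.
\end{IEEEproof}

\begin{theorem}[Poisson property]
\label{thm:poisson}
For every stationary $Y$, every finite set of receivers, and every joint
fading law, $\Xi_Z$ is Poisson if and only if $\Phi_Z$ is Poisson.
\end{theorem}
\begin{IEEEproof}
The ``if'' part is the marking and mapping argument of \cite{H}. Suppose that
$\Xi_Z$ is Poisson. Its first coordinates are then Poisson, so
Lemma~\ref{lem:var} applies at $z_1$, and by stationarity at every point.

{\em Test functions.} Write $\phi_j\triangleq\f_{1j}^{2/\alpha}$. For
$b\in(0,\infty)^k$ and $|b|\triangleq\sum_jb_j$, let
\[
\psi_b(y)\triangleq\exp\Big(-\sum_jb_j\|y-z_j\|^2\Big),\qquad
\bar\psi_b\triangleq\E\,\psi_{b/\phi},
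\]
where the division is componentwise. Let $\mathcal C$ be the family of all
$\psi_b$ and $\bar\psi_b$. These functions take values in $[0,1]$. Keeping only
the term $j=1$ in the exponent and using Lemma~\ref{lem:var}, we see that
$S(u)$ has all moments for $u\in\mathcal C$. Completing the square shows that
$\psi_b$ is a translate of $(\pi/|b|)^{d/2}\gamma_{1/|b|}$ times a constant in
$(0,1]$. Hence
\begin{equation}
\E S(\psi_b)\lesssim|b|^{-d/2},\qquad\V S(\psi_b)\lesssim|b|^{-d/2}.
\label{psib}
\end{equation}
We prove by induction on $n$ that
\begin{equation}
M_n(u_1,\ldots,u_n)=\prod_{i=1}^n\int u_i
\qquad\text{for all }u_1,\ldots,u_n\in\mathcal C.
\label{fact}
\end{equation}
For $n=1$ this is Campbell's theorem. Let $n\geqslant2$, and assume
\eqref{fact} for $n-1$. If every $u_i$ is of the form $\bar\psi_b$, the left
side is a factorial moment of $\Xi_Z$, with test functions
$\exp(-\sum_jb_j\xi_j^{2/\alpha})$, so \eqref{fact} holds. We remove the bars
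one at a time. By the symmetry of $M_n$, it suffices to fix
$u_2,\ldots,u_n\in\mathcal C$, put
\[
\D(u)\triangleq M_n(u,u_2,\ldots,u_n)-\int u\,\prod_{i\geqslant2}\int u_i,
\]
and show that $\D(\bar\psi_b)=0$ for all $b$ implies $\D(\psi_b)=0$ for all $b$.

{\em Bounds.} Let $W\triangleq\sum^{\neq}u_2(\y_{i_2})\cdots u_n(\y_{i_n})$. It
has all moments, and $\E W=\prod_{i\geqslant2}\int u_i$ by induction.
Separating the terms of $S(u)W$ in which an index repeats gives
\begin{equation}
\D(u)=\Cov(S(u),W)-R,\qquad0\leqslant R\leqslant(n-1)\,\E W\,\sup u.
\label{split}
\end{equation}
With \eqref{psib}, this yields $|\D(\psi_b)|\lesssim|b|^{-d/4}$ for
$|b|\leqslant1$. For $|b|\geqslant1$, H\"older's inequality and \eqref{psib}
give
\[
M_n(\psi_b,u_2,\ldots,u_n)\leqslant\|S(\psi_b)\|_{4/3}\|W\|_4
\lesssim\|S(\psi_b)\|_1^{1/2}\|S(\psi_b)\|_2^{1/2}\lesssim|b|^{-3d/8},
\]
so $|\D(\psi_b)|\lesssim|b|^{-3d/8}$.

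{\em Deconvolution.} By these bounds, the Mellin transform
\[
H(\zeta)\triangleq\int_{(0,\infty)^k}\D(\psi_b)\prod_jb_j^{\zeta_j-1}\,\d b
\]
converges absolutely and is holomorphic in the tube where all $\Re\zeta_j>0$
and $d/4<\sum_j\Re\zeta_j<3d/8$. For real $\zeta$ in this tube,
$\prod_j\phi_j^{\zeta_j}\leqslant1+\sum_j\f_{1j}^\delta$, which has finite
mean. Since $\E\,\D(\psi_{b/\phi})=\D(\bar\psi_b)=0$, Fubini's theorem gives
\[
H(\zeta)\;\E\prod_j\phi_j^{\zeta_j}=0 .
\]
The second factor is positive. So $H$ vanishes at all real points of the tube,
and therefore identically. Uniqueness of the Fourier transform and continuity
in $b$ give $\D(\psi_b)\equiv0$. This proves \eqref{fact}.

For the functions $\psi_b$, \eqref{fact} says that the factorial moment
measures of the process of squared distance vectors have the Laplace
transforms of the powers of its mean measure. So they equal these powers. The
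counts in disjoint bounded sets then have the joint moments of independent
Poisson variables, and these moments determine their law.
\end{IEEEproof}

{\em Remarks:}
\begin{itemize}
\item[-] The characteristic function of the log-gain may have zeros, so
ordinary deconvolution is not available. Stationarity, through
Lemma~\ref{lem:var}, provides an open tube in which these zeros are harmless.
\item[-] Theorem~\ref{thm:poisson} shows that the Poisson limits of
\cite{BKK15,KRX} are never attained at a finite fading strength, unless the
network was radially Poisson to begin with.
\end{itemize}

\subsection{Distribution-preserving fading}
\begin{theorem}[Invariance]
\label{thm:inv}
For every stationary $Y$ and every $\alpha>0$, the following are equivalent.
\begin{enumerate}
\item[(a)] $Y$ is radially mixed Poisson.
\item[(b)] $\Xi_\f\eqd(\E\f^\delta)^{-1/\delta}\,\Phi$ for every gain $\f$.
\item[(c)] $\Xi_{\f\g}\eqd\Xi_\f$ for some independent gains $\f$ and $\g$,
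with $\g$ not a.s.\ constant.
\item[(d)] For some gain $\f$, $\Xi_\f$ is mixed Poisson, i.e., conditionally
Poisson with a random multiple of $\Lambda$ as its mean measure.
\end{enumerate}
In particular, a non-constant gain $\g$ is distribution-preserving,
$\Xi_\g\eqd\Phi$, if and only if $\E\g^\delta=1$ and $Y$ is radially mixed
Poisson.
\end{theorem}
\begin{IEEEproof}
(a)$\Rightarrow$(b) follows from marking and mapping, given $L$. For
(b)$\Rightarrow$(c), take $\f=1$ and $\E\g^\delta=1$.

For the other two implications, let
$\epsilon(r)\triangleq\E|Y(B_r)/(c_dr^d)-L|$. This is at most $2$ and tends to
$0$ as $r\to\infty$. For any gain $\h$, the conditional mean of
$\Xi_\h([0,t])$ given $Y$ is the average of $Y(B_{(t\h)^{1/\alpha}})$ over
$\h$. Therefore
\begin{equation}
\E\Big|\E\big(\Xi_\h([0,t])\mid Y\big)-L\Lambda(t)\E\h^\delta\Big|
\leqslant\Lambda(t)\,\E\Big(\h^\delta\epsilon\big((t\h)^{1/\alpha}\big)\Big).
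\label{erg}
\end{equation}

(c)$\Rightarrow$(d). Comparing means gives $\E\g^\delta=1$. Let
$\h_n\triangleq\f\g_1\cdots\g_n$ with independent copies $\g_i$ of $\g$.
Applying the fading $\g$ repeatedly to both sides of (c) shows that
$\Xi_{\h_n}\eqd\Xi_\f$. We have $\E\h_n^\delta=\E\f^\delta$, while
$\E\h_n^{\delta/2}\to0$ because $\E\g^{\delta/2}<1$. For every $K$,
\[
\E\Big(\h_n^\delta\epsilon\big((t\h_n)^{1/\alpha}\big)\Big)\leqslant
2K^{\delta/2}\E\h_n^{\delta/2}+\E\f^\delta\sup_{r\geqslant(tK)^{1/\alpha}}\epsilon(r).
\]
So the right side of \eqref{erg} tends to $0$ along $\h_n$.

Let $v$ be a step function with values in $[0,1]$ and support in $[0,T]$, and
put $v_n(y)\triangleq\E\,v(\|y\|^\alpha/\h_n)$. By the above,
$S(v_n)\to L\,\E\f^\delta\int v\,\d\Lambda$ in mean. Also
\[
\E S(v_n^2)\leqslant\Lambda(T)\,\E\min(\h_n,\h_n')^\delta
\leqslant\Lambda(T)\big(\E\h_n^{\delta/2}\big)^2\to0 .
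\]
Since $|\prod_i(1-v_n(\y_i))-e^{-S(v_n)}|\leqslant S(v_n^2)$, we obtain
\[
\E\prod_{\xi\in\Xi_\f}(1-v(\xi))=\E\prod_i(1-v_n(\y_i))
\longrightarrow\E\exp\Big(-L\,\E\f^\delta\int v\,\d\Lambda\Big).
\]
The left side does not depend on $n$, so (d) holds.

(d)$\Rightarrow$(a). Given $Y$, the count $\Xi_\f([0,t])$ is a sum of
independent indicators, so its conditional variance is at most its conditional
mean. With \eqref{erg}, this gives
$\Xi_\f([0,t])/\Lambda(t)\to L\,\E\f^\delta$ in probability as $t\to\infty$.
For a mixed Poisson process, this limit is the mixing variable. Hence $\Xi_\f$
is Poisson given $L$. As $L$ is translation-invariant, the conditional law of
$Y$ given $L=\ell$ is stationary with intensity $\ell$ for almost every $\ell$.
If $\ell=0$, it is the law of the empty process. If $\ell>0$, rescale and apply
Theorem~\ref{thm:poisson}.
\end{IEEEproof}

\begin{corollary}
\label{cor:naka}
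If $Y$ is stationary and not radially mixed Poisson, then different Nakagami
parameters $m\in(0,\infty]$ give different laws of $\Xi_\f$, even if the path
losses are known only up to a constant factor.
\end{corollary}
\begin{IEEEproof}
For $m_1<m_2<\infty$, a gamma variable of shape $m_1$ is distributed as the
product of one of shape $m_2$ and an independent $\mathrm{Beta}(m_1,m_2-m_1)$
variable. Absorb the constant factor into the latter and use (c). For
$m_2=\infty$, use (c) with $\f=1$.
\end{IEEEproof}

{\em Remarks:}
\begin{itemize}
\item[-] For $\delta=1$, (b) contains \cite[Prop.~3]{H}, and (a) is the weakest
hypothesis under which that proposition holds.
\item[-] The idea behind (c)$\Rightarrow$(d) is not new. Iterating independent
displacements to find invariant laws is the method of Liggett \cite{Lig} and of
Ruzmaikina and Aizenman \cite{RA}, and the limit is a strong-fading limit of
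the kind studied in \cite{KRX}. The new step is (d)$\Rightarrow$(a).
\end{itemize}

\section{The Number of Receivers}
It remains to decide whether a radially Poisson network must be Poisson. We
answer this question for every set of receivers.

\subsection{Receivers that span a hyperplane}
\begin{theorem}
\label{thm:enough}
Let the affine hull of $Z$ have dimension at least $d-1$. If $Y$ is stationary
and $\Xi_Z$ is Poisson for some fading law, then $Y$ is the PPP.
\end{theorem}
\begin{IEEEproof}
By Theorem~\ref{thm:poisson}, $\Phi_Z$ is Poisson. Choose coordinates so that
$d$ affinely independent receivers span the hyperplane orthogonal to the last
basis vector $\mathbf e$. Let $\rho$ be the reflection in this hyperplane. The
distances from $y$ to these receivers determine the pair $\{y,\rho y\}$. So the
counts of $Y$ in disjoint bounded $\rho$-symmetric sets are independent Poisson
variables.

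Let $B$ be a finite disjoint union of bounded boxes, let $w\in(0,1)$, and put
\[
X_t\triangleq w^{Y(B+t\mathbf e)},\qquad
\tilde X_t\triangleq w^{Y(\rho B-t\mathbf e)}.
\]
For large $t$ the two sets are disjoint mirror images. Thus $X_t\tilde X_t$ has
mean $e^{2|B|(w-1)}$, and its values at two large times are independent once
the times differ by more than the diameter of $B$. It follows that
\[
\frac1T\int_T^{2T}X_t\tilde X_t\,\d t\longrightarrow e^{2|B|(w-1)}
\quad\text{in }L^2.
\]
Let $\I$ be the $\sigma$-field of events invariant under all translations along
$\mathbf e$. By stationarity,
$\E(X_t\tilde X_t\mid\I)=\E(X_{2t}\tilde X_0\mid\I)$. By the mean ergodic
theorem, the average of $X_{2t}$ over $[T,2T]$ converges in $L^2$ to
$\E(X_0\mid\I)$. Hence
\[
\E\big(w^{Y(B)}\mid\I\big)\,\E\big(w^{Y(\rho B)}\mid\I\big)=e^{2|B|(w-1)}
\quad\text{a.s.}
\]
Almost surely this holds for all rational $w$, and so for all $w$. By Raikov's
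theorem, $Y(B)$ and $Y(\rho B)$ are each Poisson given $\I$, with conditional
means that add up to $2|B|$. Up to a null set, the mirror image of a box is a
translate of that box along $\mathbf e$. So the two conditional means agree,
and both equal $|B|$. Therefore $Y(B)$ is Poisson with mean $|B|$, and
R\'enyi's theorem applies.
\end{IEEEproof}

\subsection{A non-Poisson network with Poisson path losses}
Receivers that lie in a mirror cannot distinguish a configuration from its
mirror image. We use this to hide a dependence between the handedness of nearby
groups of nodes.

\begin{theorem}
\label{thm:example}
For every $d\geqslant2$ there is a simple point process $Y$ of intensity $1$
with the following properties.
\begin{enumerate}
\item[(a)] Its law is invariant under all translations, rotations, and
reflections, and it has a finite range of dependence.
\item[(b)] For every $Z$ whose affine hull has dimension at most $d-2$, and for
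every fading law, $\Phi_Z$ and $\Xi_Z$ have the same laws as for the PPP.
\item[(c)] $Y$ is not the PPP.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
{\em Construction.} Suppose that $A\subset\R^d$ consists of exactly $d+1$
points, with distinct distances to their centroid. Label them $a_0,\ldots,a_d$
in increasing order of that distance, and define the handedness
\[
\chi(A)\triangleq\operatorname{sign}\det(a_1-a_0,\ldots,a_d-a_0).
\]
For all other $A$, put $\chi(A)=0$. Orientation-preserving isometries keep
$\chi$, and reflections change its sign. Since $d\geqslant2$, a tie between two
distances is a nontrivial polynomial condition, so $\chi\neq0$ for almost every
$(d+1)$-tuple.

The {\em cell} with center $c$ is the ball $c+B_2$. Its {\em core} is $c+B_1$,
and the rest is its {\em shell}. For a configuration $A$, let
\[
h_c(A)\triangleq\chi(A\cap\text{core})\,\chi(A\cap\text{shell}).
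\]
Take two independent PPPs $\Pi$ and $\Pi_0$. Let the set $\mathcal N$ of centers
consist of the points of $\Pi_0$ that have no other point of $\Pi_0$ within
distance $4$. The cells are then disjoint. For each $c\in\mathcal N$ with
$h_c(\Pi)=-1$, reflect the points of $\Pi$ in the core in some hyperplane
through $c$. The resulting process is $Y$.

Reflecting a core preserves the Poisson law and exchanges the events
$\{h_c=-1\}$ and $\{h_c=1\}$. So, given $\mathcal N$, the restrictions of $Y$
to the cells and to their complement are independent. In the complement $Y$ is
Poisson, and in the cell at $c$ it has density $1+h_c$ with respect to the
Poisson law. In particular, {\em the law of $Y$ does not depend on which
hyperplanes are used}, as long as they are chosen from $\mathcal N$ alone.

(a) The description by densities is invariant under all isometries. With
hyperplanes of one fixed direction, the restriction of $Y$ to a set depends
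only on the points of $\Pi$ and $\Pi_0$ within distance $6$ of that set.

(b) For each center $c$, use a hyperplane that contains both $c$ and $Z$. One
exists by the assumption on $Z$. Then no reflection changes any distance to any
receiver, so $Y$ and $\Pi$ have the same $\Phi_Z$. The case $Z=\{o\}$ also
shows that $Y$ has intensity $1$.

(c) Let $v_0,\ldots,v_d$ be the vertices of a regular simplex centered at $o$,
with $\|v_i\|=1.9$. Let $\mathcal A$ be the event that $B_6$ contains exactly
$2d+2$ points: $d+1$ inner points in $B_{0.01}$, and one outer point in each
$v_i+B_{0.01}$. On $\mathcal A$, let $\eta$ be the product of the handedness of
the inner points and that of the outer points. For the PPP,
$\E(\eta\one_{\mathcal A})=0$, as one sees by reflecting $B_{0.01}$. We show
that this expectation is positive for $Y$.

On $\mathcal A$, a cell that lies in $B_6$ can have $h_c\neq0$ only if it
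contains all $2d+2$ points. Suppose that it does. The mean of $\|v_i-c\|^2$
over $i$ is $1.9^2+\|c\|^2$ and is at most $2.01^2$, so $\|c\|<0.7$. Hence the
inner points lie in the core, the outer points lie in the shell, and
$h_c=\eta$.

Condition on $\mathcal N$. Let $U\subset B_6$ be the union of $B_2$ and the
cells that meet it. The parts of $Y$ inside and outside $U$ are independent.
The inside part has density $\prod_c(1+h_c)$, the product being over the cells
in $U$. Let $\mathcal A_U$ be the event $\mathcal A$ with $U$ in place of
$B_6$. Then $\E(\eta\one_{\mathcal A}\mid\mathcal N)$ equals
\[
\P[Y(B_6\setminus U)=0\mid\mathcal N]\cdot
\E_{\rm PPP}\Big(\one_{\mathcal A_U}
\big(\eta+\eta^2\,\one\{\text{one cell contains all $2d+2$ points}\}\big)\Big).
\]
The first factor is positive, since only finitely many cells meet $B_6$ and
each is empty with positive probability. In the second factor, the term $\eta$
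contributes $0$. The other term is nonnegative, and its expectation is positive
if $\mathcal N$ has a point in $B_{0.05}$. This happens with positive
probability.
\end{IEEEproof}

{\em Remarks:}
\begin{itemize}
\item[-] Theorems~\ref{thm:enough} and \ref{thm:example} together cover every
set $Z$. In the plane, one receiver does not suffice and any two distinct
receivers do. In $\R^3$, three non-collinear receivers suffice, and no number
of collinear ones does.
\item[-] There is a long line of non-Poisson processes that imitate some of the
Poisson count distributions \cite{Mor,BX} or the second-order structure
\cite{BS}. Changing a Poisson process inside cells is a familiar device from
this literature. In (b), the joint law of the counts in all concentric balls is
reproduced, about every center.
\item[-] Ferrari et al.\ \cite{FFGM} identify the PPP from a Gaussian-thinned
projection onto a line. They assume Palm domination or a nonzero second
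cumulant. Theorem~\ref{thm:enough} uses a different observation and assumes
only stationarity.
\end{itemize}

\section{Identifiability of the Fading}
Corollary~\ref{cor:naka} compares two gains of which one is a further faded
version of the other. We now compare arbitrary gains. We say that $Y$ has
{\em bounded correlation functions} if each $M_n$ is given by a bounded density
on $(\R^d)^n$. The bound may depend on $n$, and no decay of correlations is
required. Examples are the Ginibre process, all stationary dependent thinnings
of a Poisson process, and the Thomas and Mat\'ern cluster processes.

\begin{theorem}[All or nothing]
\label{thm:ident}
Let $Y$ be ergodic with bounded correlation functions. Exactly one of the
following holds.
\begin{enumerate}
\item[(a)] $Y$ is radially Poisson, and $\Xi_\f\eqd\Xi_\g$ if and only if
$\E\f^\delta=\E\g^\delta$.
\item[(b)] $\Xi_\f\eqd\Xi_\g$ if and only if $\f\eqd\g$.
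\end{enumerate}
\end{theorem}
\begin{IEEEproof}
If $Y$ is radially Poisson, (a) follows from Theorem~\ref{thm:inv}. Assume that
it is not. The functions
\[
A_n(t_1,\ldots,t_n)\triangleq M_n(\gamma_{t_1},\ldots,\gamma_{t_n})
\]
are bounded, continuous, and symmetric, and $A_1\equiv1$. By the last step in
the proof of Theorem~\ref{thm:poisson}, they are not all identically $1$. Let
$n\geqslant2$ be the smallest order with $A_n\not\equiv1$.

Suppose that $\Xi_\f\eqd\Xi_\g$. Then $\E\f^\delta=\E\g^\delta$. Let $\p$ and
$\q$ be the variables associated with $\f$ and $\g$ as in \eqref{mix}.
Comparing factorial moments gives, with independent copies $\p_i$ and $\q_i$,
\begin{equation}
\E A_n(t_1\p_1,\ldots,t_n\p_n)=\E A_n(t_1\q_1,\ldots,t_n\q_n)
\qquad\text{for all }t_i>0.
\label{same}
\end{equation}
The functions $P(\zeta)\triangleq\E\p^{-\zeta}$ and
$Q(\zeta)\triangleq\E\q^{-\zeta}$ are continuous on the strip
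$0\leqslant\Re\zeta\leqslant d/2$ and holomorphic inside it, with
$P(0)=Q(0)=1$. It suffices to show that $P=Q$. Indeed, this gives $\p\eqd\q$,
and so $\f\eqd\g$. By the reflection principle, a function with these
regularity properties that vanishes on an interval of the imaginary axis
vanishes identically.

{\em Case $n=2$.} Stationarity and $\gamma_t*\gamma_{t'}=\gamma_{t+t'}$ give
$A_2(t,t')=\kappa(t+t')$, where $\kappa(t)$ is the integral of $\gamma_t$
against the reduced second factorial moment measure. By \eqref{bartlett} and
ergodicity, $\kappa(2t)-1=\V S(\gamma_t)-\int\gamma_t^2\to0$ as $t\to\infty$.
Thus $h(v)\triangleq\kappa(e^v)-1$ is real, bounded, and not identically zero,
and it tends to $0$ at $+\infty$.

Let $\Sigma$ be the support of the Fourier transform of $h$. It is nonempty and
symmetric. It has no isolated point $\tau$. Otherwise, convolving $h$ with a
suitable Schwartz function would give a nonzero bounded function with spectrum
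$\{\tau\}$. This would be a multiple of $e^{i\tau v}$, which does not tend to
$0$.

Put $t_1=e^v$ and $t_2=ce^v$ in \eqref{same}. Wiener's lemma gives
\[
\E(\p+c\p')^{i\tau}=\E(\q+c\q')^{i\tau}
\qquad\text{for all }c>0,\ \tau\in\Sigma .
\]
Let $\tau\neq0$, and apply the operator $c\partial_c(c\partial_c-i\tau)$. All
the derivatives involved are bounded. Up to the nonzero factor
$i\tau(1-i\tau)$, the left side becomes $\E\big(\p^{i\tau}K(c\p'/\p)\big)$,
where $K(x)=x(1+x)^{i\tau-2}$. Integrate this against $c^{-i\theta-1}\d c$, and
do the same on the right side. Both results contain the Beta function value
$\mathrm B(1-i\theta,1+i\theta-i\tau)$, which is nonzero. With
$\varphi_\p(\theta)\triangleq\E\p^{i\theta}=P(-i\theta)$, we obtain
\begin{equation}
\varphi_\p(\theta)\varphi_\p(\tau-\theta)=\varphi_\q(\theta)\varphi_\q(\tau-\theta)
\qquad\text{for all }\theta\in\R,\ \tau\in\Sigma\setminus\{0\}.
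\label{pair}
\end{equation}

There are arbitrarily small $\eta\neq0$ with $\tau$ and $\tau+\eta$ both in
$\Sigma\setminus\{0\}$. Using \eqref{pair} at $(\theta,\tau)$ and at
$(\theta+\eta,\tau+\eta)$ gives
\[
\varphi_\p(\tau-\theta)\big(\varphi_\p(\theta)\varphi_\q(\theta+\eta)
-\varphi_\p(\theta+\eta)\varphi_\q(\theta)\big)=0 .
\]
The first factor vanishes on no interval, so the second vanishes for all
$\theta$. Near $0$, the continuous function $\varphi_\p/\varphi_\q$ therefore
has arbitrarily small periods, so it is equal to $1$ there. Hence $P=Q$.

{\em Case $n\geqslant3$.} We show that $C\triangleq A_n-1$ has a Mellin
transform on an open set. Order the arguments so that
$t_1\geqslant\cdots\geqslant t_n$, and put $v_i\triangleq\frac d2\log t_i$.
Then $\sup\gamma_{t_i}\lesssim e^{-v_i}$. We need two estimates:
\begin{align}
|C|&\lesssim e^{-v_1/2}&&\text{if }v_3\geqslant0,\label{est1}\\
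|C|&\lesssim e^{-v_1/2}+e^{-(v_1+\cdots+v_{n-1})/2}
&&\text{if }v_1\geqslant0>v_3.\label{est2}
\end{align}

For \eqref{est1}, define the law $\P^*$ of a point process by
\[
\E^*G\triangleq\E\sum\nolimits^{\neq}
\gamma_{t_4}(\y_{i_4})\cdots\gamma_{t_n}(\y_{i_n})\,
G\big(Y\setminus\{\y_{i_4},\ldots,\y_{i_n}\}\big),
\]
with $\P^*=\P$ if $n=3$. Its total mass is $1$ by the minimality of $n$. Its
factorial moments are
$M_j^*(\cdot)=M_{j+n-3}(\cdot,\gamma_{t_4},\ldots,\gamma_{t_n})$. Their
densities are bounded uniformly in the $t_i$. For $j\leqslant2$ they equal $1$
on the functions $\gamma_t$, again by minimality. Since $\gamma_t^2$ is a
multiple of $\gamma_{t/2}$, we get
\[
\V^*S(\gamma_{t_1})=\int\gamma_{t_1}^2\lesssim e^{-v_1}.
\]
The sum $W\triangleq\sum^{\neq}\gamma_{t_2}(\y_i)\gamma_{t_3}(\y_j)$ has
$\E^*W=1$. It also has $\E^*W^2\lesssim1$, because $\gamma_{t_2}$ and
$\gamma_{t_3}$ are uniformly bounded probability densities when
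$v_3\geqslant0$. Now $C=M_3^*(\gamma_{t_1},\gamma_{t_2},\gamma_{t_3})-1$. The
decomposition \eqref{split} under $\P^*$ and the Cauchy--Schwarz inequality
give \eqref{est1}.

For \eqref{est2}, work under $\P$ with
$W\triangleq\sum^{\neq}\gamma_{t_2}(\y_{i_2})\cdots\gamma_{t_n}(\y_{i_n})$,
which has mean $1$. By \eqref{split},
$C=\Cov(S(\gamma_{t_1}),W)+O(e^{-v_1})$. Write
$\gamma_{t_1}=\gamma_{t_1/2}*\gamma_{t_1/2}$. By stationarity, one convolution
can be moved onto $W$:
\[
\Cov(S(\gamma_{t_1}),W)=\Cov(S(\gamma_{t_1/2}),\bar W),\qquad
\bar W\triangleq\sum\nolimits^{\neq}G(\y_{i_2},\ldots,\y_{i_n}),
\]
where $G$ is the probability density
\[
G(y_2,\ldots,y_n)\triangleq\int\gamma_{t_1/2}(z)\prod_{i=2}^n\gamma_{t_i}(y_i-z)\,\d z .
\]
For nonempty $J\subset\{2,\ldots,n\}$, let $G_J$ be the marginal of $G$ in the
coordinates $J$. Integrate the factor with index $\max J$ and bound the others
by their suprema. This gives
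\[
\sup G_J\lesssim\exp\Big(-v_1-\sum_{i=2}^{n-1}\min(v_i,0)\Big).
\]
Expand $\bar W^2$ according to which nodes of the two tuples coincide. Since
the correlation functions are bounded, the term with no coincidence has mean
$\lesssim1$. A term in which the coordinates $J$ of the first tuple reappear in
the second has mean $\lesssim\sup G_J$. Finally,
$\V S(\gamma_{t_1/2})\lesssim e^{-v_1}$ because $A_2\equiv1$. So
\[
|C|\lesssim e^{-v_1/2}+\exp\Big(-v_1-\frac12\sum_{i=2}^{n-1}\min(v_i,0)\Big).
\]
This implies \eqref{est2}, since $v_1+\min(v_2,0)\geqslant v_2$ and $v_i<0$ for
$i\geqslant3$.

Let $V\triangleq\sum_iv_i$, $N\triangleq\max_i|v_i|$, and
$\varepsilon\triangleq1/(8n^2)$. We claim that
\begin{equation}
e^{\varepsilon V}|C|\lesssim e^{-\varepsilon N/(2n)}.
\label{decay}
\end{equation}
If $V\leqslant-N/(2n)$, this holds because $C$ is bounded. Suppose that
$V>-N/(2n)$. Then $v_1\geqslant N/(2n)$: either $N=v_1$, or $N=-v_n$ and
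$(n-1)v_1\geqslant V-v_n\geqslant N/2$. If $v_3<0$, we also have
$V-v_n\geqslant N/(2n)$. This is clear when $v_n\leqslant-N/n$. Otherwise
$N=v_1$, and $V-v_n\geqslant N-(n-2)N/n$. So \eqref{est1} and \eqref{est2} give
$|C|\lesssim e^{-N/(4n)}$. As $\varepsilon V\leqslant N/(8n)$, the claim
follows.

By \eqref{decay}, the transform
$H(\zeta)\triangleq\int C(t)\prod_it_i^{\zeta_i-1}\d t$ converges absolutely in
a tube around the point with all $\zeta_i=\varepsilon d/2$. It is holomorphic
there, and it is not identically zero because $C$ is not. Transforming
\eqref{same} gives
\[
H(\zeta)\Big(\prod_iP(\zeta_i)-\prod_iQ(\zeta_i)\Big)=0 .
\]
The two products thus agree on an open set, and hence on the whole product of
strips. Setting $\zeta_2=\cdots=\zeta_n=0$ gives $P=Q$.
\end{IEEEproof}

{\em Remarks:}
\begin{itemize}
\item[-] The case $n=2$ uses only that $Y$ is ergodic and that $A_2$ is bounded
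and not identically $1$. So (b) also holds for every ergodic hard-core network,
including randomly shifted lattices. For such networks $\kappa(0^+)=0$.
\item[-] The theorem fails for general ergodic $Y$. Double every point of a
Poisson process of intensity $1/2$. Given $\f$ with $\E\f^\delta=1$, let $\g$
have the law of $1/\f$ under the density $\f^\delta$. For symmetric
$u\geqslant0$, the substitution $x\mapsto x/(\f\f')$ gives
\[
\E\int u\Big(\frac x\g,\frac x{\g'}\Big)\Lambda(\d x)
=\E\Big((\f\f')^\delta\int u(x\f,x\f')\Lambda(\d x)\Big)
=\E\int u\Big(\frac x\f,\frac x{\f'}\Big)\Lambda(\d x).
\]
The unordered pairs of path losses therefore form the same Poisson process for
both gains, so $\Xi_\f\eqd\Xi_\g$. For $\delta=1$ and Rayleigh fading, $\g$ is
an inverse gamma variable, so (b) fails. The network is not radially Poisson,
so (a) fails too.
\end{itemize}

\section{Connectivity and Broadcasting}
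As in \cite{H}, node $i$ is connected to the origin if $\xi_i<1/s$.

\begin{corollary}
Let $Y$ be radially Poisson. Every function of $\{(\x_i,\f_i)\}$ has the same
law as for the PPP. In particular, the number of connected nodes is Poisson
with mean $c_ds^{-\delta}\E\f^\delta$, and the maximum transmission distance
and the signal-to-interference ratio keep their Poisson-model laws. The same
holds when the origin is a typical node of the network.
\end{corollary}
\begin{IEEEproof}
Only the last statement needs proof. Let $w\geqslant0$ be continuous with
compact support, and consider
\[
\E\sum_{i:\,\|\y_i\|<r}\exp\Big(-\sum_{j\neq i}w(\x_j)\Big).
\]
By the Mecke formula for the Poisson process $\Phi$, this equals
$c_dr^d\,\E e^{-\sum_jw(\x_j)}$. By the Campbell--Mecke formula for $Y$, it also
equals
\[
\int_{B_r}\E^{!}_o\exp\Big(-\sum_jw(\|\y_j+y\|^\alpha)\Big)\d y,
\]
where $\E^!_o$ is the reduced Palm expectation. The integrand is continuous in
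$y$. Divide by $c_dr^d$ and let $r\to0$. This shows that $\Phi$ has the same
Laplace functional under the reduced Palm law as under $\P$.
\end{IEEEproof}

{\em Remarks:}
\begin{itemize}
\item[-] The network of Theorem~\ref{thm:example} has the Poisson empty-space
distribution, nearest-neighbor distributions of all orders, and $K$-function.
Its $J$-function is identically $1$. On the line, a non-Poisson process with
$J\equiv1$ was given in \cite{BvdB}. By Theorem~\ref{thm:enough}, no example on
the line can reproduce the whole distance process.
\item[-] The broadcast transport sum-distance of \cite{H} is an expectation. By
Campbell's theorem it equals $c_d\frac d{d+1}s^{-\Delta}\E\f^\Delta$, with
$\Delta=(d+1)/\alpha$, in every stationary network. The single-rate broadcast
transport capacity is thus the same for all of them.
\end{itemize}

\section{Concluding Remarks}
The Poisson property of the path losses, and their invariance under fading,
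are governed by the distance process alone. For $d\geqslant2$ this process does
not determine whether the network is Poisson; exactly $d$ receivers in general
position are needed for that. These statements hold for all stationary
networks of finite intensity and all fading laws with a finite $\delta$-th
moment.

The dichotomy of Theorem~\ref{thm:ident} is less complete. It is proved for
ergodic networks with bounded correlation functions or a hard core, and it is
false if multiple points are allowed. We do not know whether it holds for every
simple ergodic network. We have also not determined how many receivers are
needed when they cannot match their measurements node by node.

\begin{thebibliography}{99}
\bibitem{H} M.~Haenggi, ``A geometric interpretation of fading in wireless
networks: Theory and applications,'' \emph{IEEE Trans. Inf. Theory}, vol.~54,
2008; arXiv:0711.1890.
\bibitem{BKK13} B.~B{\l}aszczyszyn, M.~K. Karray, and H.~P. Keeler, ``Using
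Poisson processes to model lattice cellular networks,'' in \emph{Proc. IEEE
INFOCOM}, 2013.
\bibitem{BKK15} B.~B{\l}aszczyszyn, M.~K. Karray, and H.~P. Keeler, ``Wireless
networks appear Poissonian due to strong shadowing,'' \emph{IEEE Trans.
Wireless Commun.}, vol.~14, 2015.
\bibitem{KRX} H.~P. Keeler, N.~Ross, and A.~Xia, ``When do wireless network
signals appear Poisson?'' \emph{Bernoulli}, vol.~24, 2018; arXiv:1411.3757.
\bibitem{RS} N.~Ross and D.~Schuhmacher, ``Wireless network signals with
moderately correlated shadowing still appear Poisson,'' \emph{IEEE Trans. Inf.
Theory}, vol.~63, 2017; arXiv:1606.05825.
\bibitem{MX} M.~Ma and A.~Xia, ``Performance analysis for wireless localization
with random sensor network,'' arXiv:2601.06396, 2026.
\bibitem{LP} G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}.
Cambridge University Press, 2018.
\bibitem{DVJ} D.~J. Daley and D.~Vere-Jones, \emph{An Introduction to the
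Theory of Point Processes}, vol.~I, 2nd ed. Springer, 2003.
\bibitem{Luk} E.~Lukacs, \emph{Characteristic Functions}, 2nd ed. Griffin, 1970.
\bibitem{Ren} A.~R\'enyi, ``Remarks on the Poisson process,'' \emph{Studia Sci.
Math. Hungar.}, vol.~2, 1967.
\bibitem{Rud} W.~Rudin, \emph{Functional Analysis}, 2nd ed. McGraw-Hill, 1991.
\bibitem{Lig} T.~M. Liggett, ``Random invariant measures for Markov chains, and
independent particle systems,'' \emph{Z. Wahrsch. Verw. Gebiete}, vol.~45, 1978.
\bibitem{RA} A.~Ruzmaikina and M.~Aizenman, ``Characterization of invariant
measures at the leading edge for competing particle systems,'' \emph{Ann.
Probab.}, vol.~33, pp.~82--113, 2005.
\bibitem{Mor} P.~A.~P. Moran, ``Another quasi-Poisson plane point process,''
\emph{Z. Wahrsch. Verw. Gebiete}, vol.~33, 1976.
\bibitem{BX} T.~C. Brown and A.~Xia, ``How many processes have Poisson
counts?'' \emph{Stochastic Process. Appl.}, vol.~98, pp.~331--339, 2002.
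\bibitem{BS} A.~J. Baddeley and B.~W. Silverman, ``A cautionary example on the
use of second-order methods for analyzing point patterns,'' \emph{Biometrics},
vol.~40, 1984.
\bibitem{FFGM} P.~A. Ferrari, R.~Fraiman, S.~Grynberg, and L.~Moreno,
``Identification of Poisson processes through a one-dimensional projection,''
arXiv:2611.30756, 2026.
\bibitem{BvdB} T.~Bedford and J.~van den Berg, ``A remark on the Van Lieshout
and Baddeley $J$-function for point processes,'' \emph{Adv. Appl. Probab.},
vol.~29, pp.~19--25, 1997.
\end{thebibliography}
\end{document}
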